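\documentclass[10pt,conference]{IEEEtran}

\usepackage{amsmath,amssymb}
\usepackage{booktabs}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Optimal shot counts for sample-based Krylov quantum diagonalization on noisy hardware}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sample-based Krylov quantum diagonalization (SKQD) approximates a sparse ground state from bitstrings measured after real-time evolution. Under depolarizing noise, the existing guarantee for finding bitstrings of ground-state probability $\beta_0$ calls for at least order $\beta_0^{-(1+2\kappa)}$ shots, where $\kappa$ is the noise rate divided by the spectral gap. We lower this exponent to $\nu=\pi/(2\arccos e^{-\pi/\kappa})\le\sqrt{1+\pi\kappa/8}$. We prove that $\nu$ is optimal in the worst case, even with adaptively chosen evolution times and configuration recovery. At fixed accuracy in the ground-state weight, the cost is linear in the number of important bitstrings for every noise rate. We also obtain matching upper and lower bounds for approximately compiled circuits, with no assumption on the direction of the compilation error. They identify the compression horizon beyond which the noiseless exponent is restored.
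\end{abstract}

\section{Introduction}
Sample-based diagonalization is one of the few approaches to many-body ground states that runs at scale on present quantum processors~\cite{kanno,robledo}. The device only proposes computational-basis configurations, and the Hamiltonian is diagonalized classically in their span. A faulty sample cannot invalidate the resulting variational bound, so the effect of noise is measured by the number of shots needed to find the right configurations.

Sample-based Krylov quantum diagonalization (SKQD)~\cite{yu} draws the samples from time-evolved states, which lets one bound this number using Krylov theory~\cite{epperly}. The analysis has been extended to randomized compilation~\cite{sqdrift} and to linear systems~\cite{park}, and Rajakumar \emph{et al.}\ have removed the need for a lower bound on individual ground-state probabilities~\cite{rajakumar}. Grandadam \emph{et al.}~\cite{grandadam} included depolarizing noise by charging each shot for the deepest circuit. They also showed that approximate compilation~\cite{robertson} reduces the cost by a depth-independent factor, and its benefit has been observed on hardware~\cite{grandadam,bruenning}. Their shot count is a power law whose exponent grows linearly with the ratio $\kappa$ of the noise rate to the spectral gap. A linear exponent also appears in the bound of Ding \emph{et al.}\ for energy estimation from noisy Hadamard tests~\cite{ding}.

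This paper determines the exponent for SKQD. It is exponentially close to one for weak noise and grows only as $\sqrt{\kappa}$ for strong noise. At $\kappa=10$, for example, it is about $2.09$, against $21$ in Ref.~\cite{grandadam}. The reason is that an important bitstring cannot have a very small amplitude at all early times, even when those times are too short to resolve the gap. We quantify this with explicit spectral filters, extend the result to compiled circuits, and construct Hamiltonians on which no schedule of evolution times does better. All results are analytical.

\section{Sample-Based Krylov Quantum Diagonalization}
\label{sec:skqd}
Let $H$ act on a space of dimension $N=2^n$. We shift its ground-state energy to zero, which changes no measurement probability, and assume that all other eigenvalues lie in $[\Delta,W]$ with $\Delta>0$. The reference state $|\psi_0\rangle$ has overlap $\gamma_0=\langle\phi_0|\psi_0\rangle$ with the ground state $|\phi_0\rangle$. SKQD measures the states
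\begin{equation}
|\psi(t)\rangle=e^{-iHt}|\psi_0\rangle
\end{equation}
and diagonalizes $H$ in the span of the set $\mathcal S$ of observed bitstrings. The standard times are $t=k\Delta t$, with $\Delta t=\pi/W$ and $k=0,\ldots,d-1$.

As in Refs.~\cite{yu,grandadam}, $\mathcal I$ is a set of $L$ important bitstrings whose ground-state probabilities sum to $\alpha_0$ and are each at least $\beta_0$. For any set $A$ of bitstrings, with projector $\Pi_A$, we define
\begin{equation}
w(A)=|\gamma_0|^2\,\|\Pi_A\phi_0\|^2 .
\end{equation}
Suppose that the shots are independent, and that every set with $w(A)\ge q$ is hit by each shot with probability at least $p(q)$. This gives two guarantees, each with failure probability at most $\eta$.

The first is recovery of the whole support. By a union bound, $\mathcal I\subseteq\mathcal S$ once the total number of shots satisfies
\begin{equation}
M\ge\frac{\ln(L/\eta)}{p(|\gamma_0|^2\beta_0)} .
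\label{eq:support}
\end{equation}

The second does not involve $\beta_0$, and uses the subset argument of Ref.~\cite{park}. At most $2^L$ subsets of $\mathcal I$ have ground-state probability at least $\varepsilon$, and all of them are hit once
\begin{equation}
M\ge\frac{L\ln2+\ln(1/\eta)}{p(|\gamma_0|^2\varepsilon)} .
\label{eq:mass}
\end{equation}
The ground-state probability outside $\mathcal S$ is then at most $\varepsilon'=1-\alpha_0+\varepsilon$. Since $H\phi_0=0$, the quadratic form of $H$ takes the same value on $\Pi_{\mathcal S}\phi_0$ and $(1-\Pi_{\mathcal S})\phi_0$. For $\varepsilon'<1$ the energy error is therefore at most $W\varepsilon'/(1-\varepsilon')$.

Both guarantees reduce the problem to finding $p(q)$, for which we use a filter. Let $F(E)=\int c(t)e^{-iEt}dt$, with $c$ integrable and $|F|\le1$ on $[\Delta,W]$. The vector $F(H)\psi_0=\int c(t)\psi(t)dt$ differs from $F(0)\gamma_0\phi_0$ by a vector of norm at most one. Applying $\Pi_A$ gives
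\begin{equation}
|F(0)|\sqrt{w(A)}\le1+\int|c(t)|\,\|\Pi_A\psi(t)\|\,dt .
\label{eq:transfer}
\end{equation}
The filter appears only in the proof and is never implemented. Passing from a filter to sampling probabilities in this way is known~\cite{yu,park,rajakumar}, and Ref.~\cite{park} also samples random times of both signs. Our task is to find the best filter in the presence of noise.

\section{Noisy Sampling and the Shot Exponent}
\label{sec:noise}
Let $\lambda$ be the probability that one evolution step runs without a fault, and define
\begin{equation}
\Gamma=\frac{\ln(1/\lambda)}{\Delta t},\qquad \kappa=\frac{\Gamma}{\Delta}.
\end{equation}
We assume only that the output distribution $P_t$ at time $t$ obeys
\begin{equation}
P_t(A)\ge s_0\,e^{-\Gamma|t|}\,\|\Pi_A\psi(t)\|^2 ,
\label{eq:noise}
\end{equation}
where $s_0$ accounts for preparation and readout. This covers the global depolarizing model of Ref.~\cite{grandadam}, and also local stochastic faults with arbitrary effects. An arbitrary real time is reached with $\lceil|t|/\Delta t\rceil$ steps, and the rounding costs at most a factor $\lambda$, which we absorb in $s_0$. As in Ref.~\cite{grandadam}, fault-free evolution is exact in this section. Coherent errors are added in Sec.~\ref{sec:compilation}.

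For $s_0=1$, the sufficient number of shots per Krylov state found in Ref.~\cite{grandadam} is
\begin{equation}
\frac{d^2\ln(L/\eta)}{|\gamma_0|^2\lambda^{d-1}\bigl(\beta_0-Br^{-(d-1)/2}\bigr)},
\label{eq:old}
\end{equation}
where $r=1+\pi\Delta/W$ and $B$ is independent of $d$ and $\beta_0$. The denominator must be positive, and $1/\lambda\ge r^\kappa$, so $\lambda^{-(d-1)}>(B/\beta_0)^{2\kappa}$. For every choice of $d$, Eq.~\eqref{eq:old} thus grows at least as $\beta_0^{-(1+2\kappa)}$. We replace this exponent by
\begin{equation}
\nu=\frac{\pi}{2\theta_\kappa},\qquad \theta_\kappa=\arccos e^{-\pi/\kappa}.
\label{eq:nu}
\end{equation}

\begin{theorem}
\label{thm:noise}
Assume Eq.~\eqref{eq:noise}. Let $0<q\le1$, $u=\nu\ln(16/q)$ and $T=u/\Gamma$. A shot at a uniformly random time in $[-T,T]$ hits any given set with $w(A)\ge q$ with probability at least $s_0e^{-u}/(3u)$. In particular, a total of
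\begin{equation}
M\ge\frac{3\nu}{s_0}\left(\frac{16}{q}\right)^{\nu}\ln\frac{16}{q}\,\ln\frac L\eta,
\quad q=|\gamma_0|^2\beta_0,
\label{eq:new}
\end{equation}
independent shots recovers $\mathcal I$ with probability at least $1-\eta$.
\end{theorem}

\begin{IEEEproof}
Exponential decay in time corresponds to analyticity in the strip $\Sigma=\{|\im E|\le\Gamma/2\}$. Consider a filter
\begin{equation}
F(E)=h(E)\sech\frac{\pi E}{2\Gamma},
\label{eq:filter}
\end{equation}
with $h$ analytic and $|h|\le R$ on $\Sigma$. It decays exponentially along the strip, so the contour in $c(t)=\frac1{2\pi}\int F(E)e^{iEt}dE$ can be moved to either edge. Plancherel's identity then gives
\begin{equation}
\int|c|^2e^{\pm\Gamma t}dt=\frac1{2\pi}\int|F(x\pm i\Gamma/2)|^2dx .
\end{equation}
On the edges the second factor of Eq.~\eqref{eq:filter} has squared modulus $2\sech(\pi x/\Gamma)$, whose integral is $2\Gamma$. Adding the two signs, and then using Cauchy--Schwarz, we obtain
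\begin{align}
\int|c|^2e^{\Gamma|t|}dt&\le\frac{2\Gamma R^2}{\pi},\label{eq:norm}\\
\int_{|t|>T}|c|\,dt&\le\frac{2R}{\sqrt\pi}\,e^{-u/2}.\label{eq:tail}
\end{align}

We take for $h$ a Chebyshev function of imaginary degree,
\begin{equation}
h(E)=\cosh\frac{u\theta}{\pi},\qquad\cos\theta=e^{\pi(E-\Delta)/\Gamma}.
\label{eq:cheb}
\end{equation}
For $E\in\Sigma$ the exponential lies in the closed right half-plane. This fixes $\theta$ up to sign in $|\re\theta|\le\pi/2$. Because $\cosh$ is even, $h$ is analytic on $\Sigma$. As $u\ge\ln16$, it is bounded there by
\begin{equation}
R=\cosh(u/2)\le\tfrac{17}{32}e^{u/2}.
\label{eq:R}
\end{equation}
For real $E\ge\Delta$ the angle $\theta$ is imaginary, so $|h|\le1$. At $E=0$ we have $\theta=\theta_\kappa$, so $F(0)=\cosh(u/2\nu)\ge2/\sqrt q$.

Let $\mu=\frac1{2T}\int_{-T}^TP_t(A)dt$ be the hit probability. By Cauchy--Schwarz and Eqs.~\eqref{eq:noise} and~\eqref{eq:norm}, the times $|t|\le T$ contribute at most $(2R/\sqrt\pi)\sqrt{u\mu/s_0}$ to Eq.~\eqref{eq:transfer}. The other times are covered by Eq.~\eqref{eq:tail}. Since $2R/\sqrt\pi\le0.6\,e^{u/2}$,
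\begin{equation}
2\le1+0.6+0.6\sqrt{ue^u\mu/s_0}.
\end{equation}
Hence $\mu\ge s_0e^{-u}/(3u)$, and Eq.~\eqref{eq:new} follows from Eq.~\eqref{eq:support}.
\end{IEEEproof}

\begin{table}[t]
\centering
\caption{Exponent of $1/\beta_0$ in the shot count, evaluated from Eqs.~\eqref{eq:old} and~\eqref{eq:nu}.}
\label{tab:exponent}
\begin{tabular}{lrrrr}
\toprule
Noise-to-gap ratio $\kappa$ & 1 & 10 & 100 & 1000\\
\midrule
Previous bound, $1+2\kappa$ & 3 & 21 & 201 & 2001\\
Optimal exponent, $\nu$ & 1.03 & 2.09 & 6.30 & 19.8\\
\bottomrule
\end{tabular}
\end{table}

The new exponent is smaller at every noise rate. The product formula for the cosine and $y\le-\ln(1-y)\le y/(1-y)$ give $\theta^2\le-2\ln\cos\theta\le\theta^2/(1-4\theta^2/\pi^2)$. At $\theta=\theta_\kappa$ this reads
\begin{equation}
\frac{\pi\kappa}{8}\le\nu^2\le1+\frac{\pi\kappa}{8}.
\end{equation}
For weak noise, $\nu-1\sim(2/\pi)e^{-\pi/\kappa}$. Table~\ref{tab:exponent} lists some values. For strong noise the circuits are shorter as well, since $T\sim\sqrt{\pi/(8\kappa)}\,\Delta^{-1}\ln(16/q)$. For very weak noise, long evolutions can be avoided by applying the theorem with $\Gamma$ increased to $\Delta$.

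The dependence on the support size also changes. Because $\beta_0\le1/L$, Eq.~\eqref{eq:old} grows at least as $L^{1+2\kappa}$. If a probability $\varepsilon$ may be lost from $\mathcal I$, Eq.~\eqref{eq:mass} requires only
\begin{equation}
M\ge\frac{3\nu}{s_0}\left(\frac{16}{q}\right)^{\nu}\ln\frac{16}{q}\left(L\ln2+\ln\frac1\eta\right),
\label{eq:linear}
\end{equation}
now with $q=|\gamma_0|^2\varepsilon$. This is linear in $L$ for every $\kappa$. The classical subspace has dimension at most $M$, so its bound improves in the same way.

For real Hamiltonians, such as the Anderson model studied in Refs.~\cite{yu,grandadam}, essentially the same exponent holds on the standard grid of times. The correction involves
\begin{equation}
\zeta=e^{-\pi W/\Gamma}=e^{-\pi^2/\ln(1/\lambda)},
\end{equation}
which is below $10^{-6}$ whenever $\lambda\ge1/2$.

\begin{proposition}
\label{prop:grid}
Assume Eq.~\eqref{eq:noise}, with $H$ and $\psi_0$ real in the computational basis, $1/2\le\lambda<1$ and $\zeta\nu<1$. Set $g=\ln(1/\lambda)$, $q=|\gamma_0|^2\beta_0$, $\nu'=\nu/(1-\zeta\nu)$ and $u=\nu'\ln(40/q)$. For any $d\ge1+u/g$, standard SKQD recovers $\mathcal I$ with probability at least $1-\eta$ if the number of shots per Krylov state is at least
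\begin{equation}
\frac{g}{s_0}\left(\frac{40}{q}\right)^{\nu'}\ln\frac L\eta .
\end{equation}
\end{proposition}

\begin{IEEEproof}
With $F$ from Eqs.~\eqref{eq:filter} and~\eqref{eq:cheb}, define
\begin{align}
F_1(E)&=F(E)\exp\bigl(-\tfrac12\zeta u\,e^{-\pi E/\Gamma}\bigr),\\
F_2(E)&=\sum_{j\in\mathbb Z}F_1(E+2Wj)=\sum_{k\in\mathbb Z}c_ke^{-iEk\Delta t}.
\end{align}
The new factor has modulus at most $1$ on $\Sigma$ and at most $e^{-u/2}$ for $E\le-W$. Thus $|F_1(E)|\le2e^{-\pi|E|/2\Gamma}$ both for $E\ge\Delta$ and for $E\le-W$. On $[0,W]$ the terms with $j\ne0$ therefore sum to at most $4\sqrt\zeta/(1-\zeta)<0.01$. It follows that $|F_2|\le1.01$ on $[\Delta,W]$ and $|F_2(0)|\ge\sqrt{10/q}-0.01$.

On either edge of $\Sigma$ we have $|F_1|\le2Re^{-\pi|x|/2\Gamma}$, where $x=\re E$. There $|F_2|\le2.01R$, and the integral of $|F_2|$ over a period is at most $8R\Gamma/\pi$. Parseval's identity on the two edges, together with $g=\pi\Gamma/W$ and Eq.~\eqref{eq:R}, gives
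\begin{equation}
\sum_k|c_k|^2\lambda^{-|k|}\le\frac{16.08}{\pi^2}\,gR^2\le\frac{g\,e^u}{2}.
\end{equation}
Also $\sum_{|k|\ge d}\lambda^{|k|}=2\lambda^d/(1-\lambda)\le2e^{-u}/g$, so Cauchy--Schwarz gives $\sum_{|k|\ge d}|c_k|\le1$.

By reality, $\psi(-t)$ and $\psi(t)$ have the same measurement probabilities. For $b\in\mathcal I$ put $Z=\sum_{k=0}^{d-1}P_{k\Delta t}(b)$. The discrete form of Eq.~\eqref{eq:transfer} becomes
\begin{equation}
\sqrt{10}-0.01\le1.01+1+\sqrt{ge^uZ/s_0},
\end{equation}
so $Z\ge s_0e^{-u}/g$. With $m$ shots per state, $b$ is missed with probability at most $e^{-mZ}$. A union bound concludes the proof.
\end{IEEEproof}

\section{Approximate Compilation Threshold}
\label{sec:compilation}
Approximate compilation replaces the preparation and the evolution up to a horizon $\tau$ by a shallow block~\cite{grandadam}. Let $s_0$ now include the survival probability of that block. We assume
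\begin{equation}
\begin{gathered}
P_t(A)\ge s(t)\,\|\Pi_A\varphi(t)\|^2,\quad s(t)=s_0e^{-\Gamma[|t|-\tau]_+},\\
|\langle\varphi(t)|\psi(t)\rangle|^2\ge1-\delta ,
\end{gathered}
\label{eq:compiled}
\end{equation}
where $[x]_+=\max(x,0)$ and $\varphi(t)$ is the normalized fault-free output. The infidelity $\delta$ includes any Trotter error at the sampled times. The residual may be aligned with the important bitstrings in any way.

The cost is governed by one function of two dimensionless times $u>v\ge0$. Set $\theta_1=\arccos(v/u)$ and $\theta_*=\min(\theta_\kappa,\theta_1)$, and define
\begin{equation}
Q(\theta)=\frac{u^2-v^2\sec^2\theta}{\pi^2},\qquad G(\theta)=\int_0^\theta\!\sqrt{Q},
\end{equation}
the latter for $0\le\theta\le\theta_1$. The function is $\Phi(u,v)=2G(\theta_*)$. Differentiation verifies the closed form
\begin{multline}
\Phi(u,v)=\frac{2u}{\pi}\arcsin\frac{u\sin\theta_*}{\sqrt{u^2-v^2}}\\
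-\frac{2v}{\pi}\arcsin\frac{v\tan\theta_*}{\sqrt{u^2-v^2}} .
\label{eq:Phi}
\end{multline}
In particular $\Phi(u,0)=u/\nu$ and $2G(\theta_1)=u-v$. Hence $\Phi\le u-v$, with equality exactly when $v\ge ue^{-\pi/\kappa}$.

\begin{theorem}
\label{thm:compiled}
Assume Eq.~\eqref{eq:compiled}. Let $0<q\le1$ and $u>v\ge\Gamma\tau$ satisfy
\begin{equation}
\Phi(u,v)\ge\ln\frac{64}{q},\qquad\delta\le\frac{e^{v-u}}{u^3}.
\end{equation}
A shot at a uniformly random time in $[-T,T]$, with $T=u/\Gamma$, hits any given set with $w(A)\ge q$ with probability at least
\begin{equation}
p(q)=s_0\,e^{\Gamma\tau-u}/u^3 .
\label{eq:pcompiled}
\end{equation}
\end{theorem}

The filter must now be smaller on the real axis than on the edges of $\Sigma$. We obtain it by replacing $\cosh(u\theta/\pi)$ with the solution of the P\"oschl--Teller equation
\begin{equation}
f''=Qf,\qquad f(0)=1,\quad f'(0)=0 .
\label{eq:ode}
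\end{equation}
This solution is even, and analytic off the real rays $|\theta|\ge\pi/2$. We put $h(E)=f(\theta)$, where $\cos\theta=e^{\pi E/\Gamma}\cos\theta_*$ and $|\re\theta|\le\pi/2$. As before, $h$ is analytic on $\Sigma$.

\begin{lemma}
\label{lem:filter}
This function satisfies (i) $|h|\le1$ on $[\Delta,\infty)$, (ii) $|h|\le e^{u/2}$ on $\Sigma$, (iii) $|h|\le(1+u/2)e^{(u-v)/2}$ on $\mathbb R$, and (iv) $h(0)\ge\cosh(\Phi/2)$.
\end{lemma}

\begin{IEEEproof}
We use Sonin's monotonicity argument~\cite{szego}. If $y''=-Vy$ with $V$ real and positive, then
\begin{equation}
\mathcal E=|y|^2+\frac{|y'|^2}{V}\quad\text{obeys}\quad\mathcal E'=-\frac{V'|y'|^2}{V^2}.
\label{eq:sonin}
\end{equation}

(i) For $y(\xi)=f(i\xi)$ with $\xi\ge0$, the coefficient $V=(u^2-v^2\sech^2\xi)/\pi^2$ is positive and nondecreasing. Hence $|y|^2\le\mathcal E\le\mathcal E(0)=1$. Every $E\ge\Delta$ corresponds to an imaginary $\theta$, because $\theta_*\le\theta_\kappa$.

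(ii) In the variable $e^{2i\theta}$, Eq.~\eqref{eq:ode} has a regular singular point at the origin, with distinct imaginary exponents. The Frobenius expansion gives
\begin{equation}
f(\theta)=A_+e^{u\theta/\pi}+A_-e^{-u\theta/\pi}+O(e^{-2\im\theta})
\end{equation}
as $\im\theta\to\infty$, uniformly for $|\re\theta|\le\pi/2$, and it may be differentiated. On the line $\re\theta=a$, with $a=0$ or $\pi/2$, the limit of $\mathcal E$ is therefore
\begin{equation}
2|A_+|^2e^{2ua/\pi}+2|A_-|^2e^{-2ua/\pi}.
\end{equation}
By (i) this is at most $1$ for $a=0$, so it is at most $e^u$ for $a=\pi/2$. For $y(\xi)=f(\pi/2+i\xi)$ with $\xi>0$, the coefficient $V=(u^2+v^2/\sinh^2\xi)/\pi^2$ is nonincreasing. Thus $\mathcal E$ stays below its limit, and $|y|^2\le e^u$. This bounds $h$ on one edge of $\Sigma$, and complex conjugation gives the other. The points $\theta=\pm\pi/2$ are at worst regular singular points, so $h$ grows at most exponentially along $\Sigma$. The Phragm\'en--Lindel\"of principle extends the bound to the interior.

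(iii) It remains to treat real $\theta\in[0,\pi/2)$. On $[0,\theta_1]$ we have $Q\ge0$ and $Q'\le0$, and so $f>0$ and $f'\ge0$. The quantity $Y=f'^2+Qf^2$ satisfies $Y'\le4Qff'\le2\sqrt Q\,Y$. Integrating gives $f'\le(u/\pi)e^{(u-v)/2}$. Past $\theta_1$ the derivative decreases until its first zero, if there is one. Up to that point, $0<f\le1+(u/2)e^{(u-v)/2}$. After it, Eq.~\eqref{eq:sonin} with the increasing coefficient $V=-Q$ shows that $|f|$ never exceeds its value there.

(iv) On $[0,\theta_1)$ the function $C=\cosh G$ satisfies $C''=QC+G''\sinh G\le QC$, and has the same initial values as $f$. Hence $(f'C-fC')'\ge0$, so $f/C$ is nondecreasing and $f(\theta_*)\ge\cosh G(\theta_*)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:compiled}]
Insert this $h$ in Eq.~\eqref{eq:filter}. Then $F(0)\ge4/\sqrt q$, and Eqs.~\eqref{eq:norm} and~\eqref{eq:tail} hold with $R=e^{u/2}$. By (iii) and Plancherel's identity, $\int|c|^2dt\le(2\Gamma/\pi^2)(1+u/2)^2e^{u-v}$. We add $e^{-v}$ times Eq.~\eqref{eq:norm} and use $u\ge\Phi>4$ to get
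\begin{equation}
\int|c|^2e^{[\Gamma|t|-v]_+}dt\le\frac{\Gamma u^2}{6}\,e^{u-v}.
\label{eq:norm2}
\end{equation}
Decomposing $\psi(t)$ along $\varphi(t)$ gives $\|\Pi_A\psi\|\le\|\Pi_A\varphi\|+\sqrt\delta$. By Eq.~\eqref{eq:norm2}, the second term contributes at most
\begin{equation}
\sqrt\delta\int_{-T}^T|c|\,dt\le\sqrt{\delta u^3e^{u-v}/3}\le1/\sqrt3
\end{equation}
to Eq.~\eqref{eq:transfer}. For the first term we use Cauchy--Schwarz, Eq.~\eqref{eq:norm2} and $e^{-[\Gamma|t|-v]_+}\le e^{v-\Gamma\tau}s(t)/s_0$. With $\mu$ again the hit probability, the result is
\begin{equation}
4\le1+\frac2{\sqrt\pi}+\frac1{\sqrt3}+\sqrt{\frac{u^3e^{u-\Gamma\tau}\mu}{3s_0}},
\end{equation}
which implies Eq.~\eqref{eq:pcompiled}.
\end{IEEEproof}

The equality case $\Phi=u-v$ yields a threshold. Suppose that the compression reaches
\begin{equation}
\tau_c=\frac{\ln(64/q)}{\Gamma\,(e^{\pi/\kappa}-1)}\le\frac{\ln(64/q)}{\pi\Delta}.
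\label{eq:threshold}
\end{equation}
We apply the theorem with $\tau=\tau_c$, $v=\Gamma\tau_c$ and $u=v+\ln(64/q)\le(1+\kappa/\pi)\ln(64/q)$. If $\delta\le q/(64u^3)$, then $p(q)=s_0q/(64u^3)$. The exponent is back to its noiseless value of one, for any noise rate.

More generally, let $\Gamma\tau=\sigma\ln(1/q)$ with $\sigma$ fixed, take $v=\Gamma\tau$, and let $\delta$ satisfy the hypothesis of the theorem. Since $\Phi$ is continuous, homogeneous of degree one and strictly increasing in $u$, the cost scales as $q^{-\nu_\sigma+o(1)}$, where
\begin{equation}
\Phi(\sigma+\nu_\sigma,\sigma)=1 .
\label{eq:nusigma}
\end{equation}
Here $\nu_0=\nu$, and $\nu_\sigma=1$ precisely when $\sigma\ge1/(e^{\pi/\kappa}-1)$. By comparison, dividing Eq.~\eqref{eq:old} by the survival gain $e^{\Gamma\tau}$, as in Ref.~\cite{grandadam}, cannot give exponent one before $\sigma=2\kappa$. The required horizon is thus shorter by a factor of at least $2\pi$. This is useful because entanglement growth limits the horizon that a tensor-network compiler can reach.

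\section{Lower Bound: Hidden-Bitstring Model}
\label{sec:lower}
We now show that these costs are necessary. A \emph{sampling procedure} takes $M$ shots at real times of its choice and maintains a list of at most $D$ bitstrings, which contains all its samples. At any stage it may add further bitstrings and read the matrix elements of $H$ between listed ones. Every choice may depend on all earlier data. This class includes SKQD with any shot allocation, followed by self-consistent configuration recovery~\cite{robledo}. A lower bound in an evolution-only model was given for ideal linear-system sampling in Ref.~\cite{park}.

\begin{theorem}
\label{thm:lower}
Let $|\gamma_0|^2,\varepsilon\in(0,1/2]$, $q=|\gamma_0|^2\varepsilon$ and $L\ge1$. Suppose that $u>v\ge\Gamma\tau$ satisfy
\begin{equation}
\Phi(u,v)+\zeta(u-v)<\ln\frac1{16q},
\label{eq:hard}
\end{equation}
and that either $v=\Gamma\tau$ or $\delta\ge e^{v-u}$. There is an integer $K$, independent of $N$, for which the following holds when $N>K+L+D$. Some family of real instances, with gap $\Delta$, width $W$, overlap $|\gamma_0|^2$ and depolarizing outputs obeying Eq.~\eqref{eq:compiled}, has ground states supported on at most $L+2$ bitstrings. A set $\mathcal X$ of $L$ of these carries probability $\varepsilon/L$ each. For every sampling procedure there is an instance on which it lists at least half of $\mathcal X$ with probability at most
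\begin{equation}
\frac{2Ms_0e^{\Gamma\tau-u}}{L}+\frac{2(M+D)}{N-K-D}.
\label{eq:lower}
\end{equation}
\end{theorem}

The construction makes excited states cancel the ground-state amplitude on $\mathcal X$ until noise has suppressed the signal. We find them by convex duality and a maximum principle. The same combination is used in population recovery~\cite{moitra,polyanskiy,de}, and harmonic-measure exponents are classical in analytic continuation~\cite{ransford,trefethen}.

\begin{lemma}
\label{lem:dual}
Assume Eq.~\eqref{eq:hard}, and let $T=u/\Gamma$ and $\omega(t)^2=e^{v-u+[\Gamma|t|-v]_+}$. There are finitely many $E_j\in[\Delta,W]$ and real $m_j$, with $\sum_j|m_j|\le1/2$, such that
\begin{equation}
a(t)=\sqrt q+\sum_jm_je^{-iE_jt}
\end{equation}
satisfies $a(0)=0$ and $|a(t)|\le\omega(t)/2$ for $|t|\le T$.
\end{lemma}

\begin{IEEEproof}
In the complex space $C[-T,T]$, let $\mathcal K$ consist of the functions $\rho(t)-\sum_jm_je^{-iE_jt}$, where the sum is finite, $E_j\in[\Delta,W]$, $\sum_j|m_j|\le1$ and $|\rho|<\omega$. This set is open, convex and invariant under multiplication by phases. We claim that it contains the constant $4\sqrt q$.

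If not, the Hahn--Banach theorem gives a nonzero complex measure $c$ on $[-T,T]$ whose transform $F(E)=\int e^{-iEt}dc(t)$ satisfies, after rescaling,
\begin{equation}
\max_{[\Delta,W]}|F|+\int\omega\,d|c|=1\le4\sqrt q\,|F(0)| .
\label{eq:separation}
\end{equation}
The entire function $F$ then obeys $|F|\le1$ on $[\Delta,W]$. It also obeys $|F|\le e^{(u-v)/2}$ on $\mathbb R$ and $|F|\le e^{u/2}$ on $\Sigma$, because $\omega^2\ge e^{v-u}$ and $\omega^2\ge e^{\Gamma|t|-u}$. We show that these bounds imply
\begin{equation}
2\ln|F(0)|\le\Phi(u,v)+\zeta(u-v),
\label{eq:max}
\end{equation}
which contradicts Eqs.~\eqref{eq:hard} and~\eqref{eq:separation}.

If $\theta_\kappa\ge\theta_1$, then $\Phi=u-v$ and the bound on $\mathbb R$ suffices. Otherwise $E_*=\Delta+(\Gamma/\pi)\ln(v/u)$ is negative, with $E_*=-\infty$ when $v=0$. On the upper half of $\Sigma$ define
\begin{equation}
\mathcal G(E)=\frac1\Gamma\int_E^\Delta\sqrt{\frac{u^2z-v^2}{1-z}}\,dE',
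\end{equation}
where $z=e^{2\pi(E'-\Delta)/\Gamma}$. Both $z$ and the fraction lie in the upper half-plane, and we take the root in the first quadrant.

On $(E_*,\Delta)$ the root is real, and the substitution $z=\cos^2\theta$ gives $\mathcal G=G(\theta)$. In particular $\mathcal G(0)=\Phi/2$. On the rest of the boundary the root is imaginary. Hence $\re\mathcal G$ equals $0$ on $[\Delta,\infty)$, equals $(u-v)/2$ on $(-\infty,E_*]$, and is constant on the upper edge. That constant is $u/2$, since the root tends to $iu$ as $\re E\to\infty$. Moreover $\re\mathcal G$ is nondecreasing in $\im E$, so it is bounded. Reflection across $(E_*,\Delta)$ extends it to a bounded harmonic function on the domain $\Omega$ obtained by removing $(-\infty,E_*]$ and $[\Delta,\infty)$ from the interior of $\Sigma$.

The function $U(E)=(2/\pi)\re\arcsin e^{\pi(E-W)/\Gamma}$ is also harmonic on $\Omega$. It is nonnegative, equals $1$ on $[W,\infty)$, and satisfies $U(0)\le\zeta$. Therefore
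\begin{equation}
\ln|F|-\re\mathcal G-\tfrac12(u-v)U
\end{equation}
is subharmonic and bounded above on $\Omega$, and nonpositive at every finite boundary point. By the extended maximum principle~\cite{ransford} it is nonpositive throughout $\Omega$. At $E=0$ this is Eq.~\eqref{eq:max}, and the claim follows.

We thus have a function $b(t)=4\sqrt q+\sum_jm_je^{-iE_jt}$ with $|b|\le\omega$ and $\sum_j|m_j|\le1$. Averaging $b(t)$ with $\overline{b(-t)}$ makes the coefficients real. Since $\omega(0)\le\omega(t)\le1$, the function $a(t)=[b(t)-b(0)e^{-i\Delta\cdot t}]/4$ has all the stated properties.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:lower}]
Take $\gamma_0>0$ and orthonormal eigenvectors $\phi_0$, $e_j$, $e'$, $e''$ with energies $0$, $E_j$, $\Delta$, $\Delta$. Let $K$ be their number, and define
\begin{align}
\psi_0&=\gamma_0\phi_0+\sum_j\sqrt{|m_j|}\,e_j+x'e',\\
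\chi&=\sqrt\varepsilon\,\phi_0+\sum_j\operatorname{sgn}(m_j)\sqrt{|m_j|}\,e_j+x''e''.
\end{align}
Because $\gamma_0^2$, $\varepsilon$ and $\sum_j|m_j|$ are at most $1/2$, real $x'$ and $x''$ can be chosen to normalize both vectors. Then $\langle\chi|\psi(t)\rangle=a(t)$, and in particular $\chi\perp\psi_0$.

Fix $K-1$ known bitstrings, and choose $\mathcal X$ uniformly among the $L$-subsets of the others. Embed the system by a real isometry that sends $\chi$ to $L^{-1/2}\sum_{b\in\mathcal X}|b\rangle$, and a fixed orthonormal basis of the complement of $\chi$ to the known bitstrings. We choose this basis so that its first vector is $\psi_0$ and its first two vectors span a space containing $\phi_0-\sqrt\varepsilon\chi$. All remaining directions receive energy $W$. The instance has the required spectrum, overlap and support.

Let the device output the measurement distribution of $\varphi(t)$ with probability $s(t)$, and a uniform bitstring otherwise. If $v=\Gamma\tau$, take $\varphi(t)=\psi(t)$. A fault-free hit on $\mathcal X$ then has probability
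\begin{equation}
s(t)|a(t)|^2\le s_0e^{\Gamma\tau-u}.
\label{eq:hit}
\end{equation}
For $|t|\le T$ this follows from Lemma~\ref{lem:dual}, and for $|t|>T$ from $|a|\le1$. If $v>\Gamma\tau$, the same choice gives Eq.~\eqref{eq:hit} for $\Gamma|t|\ge v$. At the earlier times $|a|^2\le e^{v-u}\le\delta$. There we obtain $\varphi(t)$ by removing the $\chi$ component of $\psi(t)$ and normalizing, so that fault-free shots never hit $\mathcal X$.

We may tell the procedure which listed bitstrings belong to $\mathcal X$. The likelihood of its data, including the matrix elements it reads, depends on $\mathcal X$ only through this information. The undiscovered members of $\mathcal X$ therefore remain uniformly distributed among the unlisted candidates. Each added bitstring is a new member with probability at most $L/(N-K-D)$, and each shot yields one with probability at most $s_0e^{\Gamma\tau-u}+L/N$. Summing these probabilities and applying Markov's inequality gives Eq.~\eqref{eq:lower} on average over $\mathcal X$, and hence for some $\mathcal X$.
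\end{IEEEproof}

Missing more than half of $\mathcal X$ leaves an energy error of at least $\varepsilon\Delta/2$, since every state in the listed subspace then has excited weight at least $\varepsilon/2$. For uncompiled circuits and $q<1/44$, take $\tau=\delta=v=0$ and $u=\nu\ln[1/(44q)]$. Condition~\eqref{eq:hard} holds once $W$ is large enough that $\zeta u\le1$. As $N\to\infty$ with $(M+D)/N\to0$, success with probability $1/2$ requires
\begin{equation}
M\ge\bigl(\tfrac14-o(1)\bigr)\frac{L}{s_0}\left(\frac1{44q}\right)^{\nu}.
\label{eq:sharp}
\end{equation}
For $L=1$ and $\varepsilon=\beta_0$ this matches Eq.~\eqref{eq:new}, and for general $L$ it matches Eq.~\eqref{eq:linear}. At fixed $\eta$, the remaining gap is one factor $\ln(1/q)$ and a constant depending on $\kappa$.

The condition $\zeta u\le1$ is mild, as it holds for all $\lambda\ge1/2$ and $u\le10^6$. If $W$ is instead held fixed while $q\to0$, the theorem gives the exponent $\nu/(1+\zeta\nu)$. For compiled circuits with $\zeta u\le1$, Theorems~\ref{thm:compiled} and~\ref{thm:lower} differ only by a constant rescaling of $q$ and by the factors $u^3$. The exponents in Eq.~\eqref{eq:nusigma} are therefore optimal too, as is the leading term of the threshold in Eq.~\eqref{eq:threshold}.

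\section{Discussion and Conclusion}
We have determined the worst-case shot exponent of SKQD under depolarizing noise. It equals $\pi/(2\arccos e^{-\pi/\kappa})$, where the previous guarantee gave $1+2\kappa$. For real instances the standard algorithm attains it up to the small correction in Proposition~\ref{prop:grid}. Approximate compilation lowers the exponent along the curve of Eq.~\eqref{eq:nusigma}, down to one at an explicit horizon.

The results have three limitations. First, $\Gamma$ is the fault rate of the whole register, so $\kappa$ generally grows with system size and the cost need not be polynomial in $n$. Second, the full gain needs accurate evolution. Without compilation, Theorem~\ref{thm:compiled} at $v=0$ tolerates a coherent infidelity of order $q^\nu$, up to logarithms. Larger infidelities call for a larger $v$, while reducing the Trotter error raises $\Gamma$. Third, the hard instances are not required to be local, and the lower bound does not cover methods that change the reference state or enumerate the bitstrings connected to a sample by $H$. Any further reduction of the exponent must use additional structure of the instance, or operations beyond the sampling procedures of Sec.~\ref{sec:lower}.

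\end{document}
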